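# A short proof of the A-theoretic Farrell–Jones conjecture for virtually solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof that virtually solvable groups satisfy the Farrell–Jones conjecture in $A$-theory with coefficients and finite wreath products. The known proofs treat the groups $\mathbb Z[w^{\pm1}]\rtimes\mathbb Z$ by combining two transfers with long thin covers of a flow space. We show by an elementary argument that the plain Farrell–Hsiang method suffices for these groups. The main ingredients are a greedy marker construction and multiplication by a rational number that is small both as a real number and $p$-adically.

## 1. Introduction

Let $\mathbf A$ denote non-connective $A$-theory, and let $\mathcal F$ be a family of subgroups of a group $\Gamma$. We say that $\Gamma$ *satisfies* $\mathrm{IC}(\mathcal F)$ if the assembly map
$$H_n^\Gamma(E_{\mathcal F}\Gamma;\mathbf A_Z)\longrightarrow \pi_n\mathbf A(\Gamma\backslash Z)$$
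is bijective for every free $\Gamma$-CW-complex $Z$ and every $n\in\mathbb Z$. Write $\mathcal{VC}$ and $\mathcal{VA}$ for the families of virtually cyclic and virtually abelian subgroups. Let $\mathcal{FJ}$ be the class of groups $\Gamma$ such that $\Gamma\wr\Phi$ satisfies $\mathrm{IC}(\mathcal{VC})$ for every finite group $\Phi$.

**Theorem A.** *Every virtually solvable group belongs to $\mathcal{FJ}$.*

### Previous work

Theorem A is due to Kasprowski, Ullmann, Wegner and Winges [KUWW] and, independently, to Farrell and Wu [FW3]. Both proofs follow Wegner's proof for $K$- and $L$-theory [We]. They reduce to the groups $G_w=\mathbb Z[w^{\pm1}]\rtimes\mathbb Z$, with $w\neq0$ algebraic, and then need two things.

- The first is the *Dress–Farrell–Hsiang–Jones* (DFHJ) criterion. Its proof composes the transfer from Dress induction with a second transfer, attached to homotopy coherent actions on contractible spaces.
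- The second is the verification of this criterion for $G_w$. It rests on [We, §5], which uses the arithmetic of $\mathbb Q(w)$, products of trees, a flow space, and long thin covers.

Bunke, Kasprowski and Winges [BKW] extended the theorem to localising invariants. They too reach solvable groups through the DFHJ criterion, and I know of no proof that avoids it.

In $K$- and $L$-theory, the Farrell–Hsiang method alone had been applied to poly-$\mathbb Z$ groups [BFL] and to groups $G_w$ with $w$ an algebraic integer [FW1, FW2], again using long thin covers. Farrell and Wu remark in [FW2] that their method does not apply directly to $\mathbb Z[1/6]\rtimes_{2/3}\mathbb Z$.

### What is new

A finite group $D$ is a *Dress group* if there are primes $p,p'$ and subgroups $D_1\trianglelefteq D_2\trianglelefteq D$ such that $D_1$ is a $p$-group, $D_2/D_1$ is cyclic, and $D/D_2$ is a $p'$-group. Subgroups and quotients of Dress groups are Dress groups.

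Following [UW, Definition 7.3], a group $\Gamma$ with a finite symmetric generating set $S$ is *Dress–Farrell–Hsiang* (DFH) with respect to $\mathcal F$ if there is an $N$ with the following property. For every $\varepsilon>0$ there is an epimorphism $\pi:\Gamma\to F$ onto a finite group such that, for every Dress subgroup $D\le F$, there are

- a simplicial $\pi^{-1}(D)$-complex $\Sigma$ of dimension at most $N$, with isotropy groups in $\mathcal F$, and
- a $\pi^{-1}(D)$-equivariant map $\xi:\Gamma\to\Sigma$ with $\|\xi(g)-\xi(gs)\|_1\le\varepsilon$ for all $g\in\Gamma$ and $s\in S$.

**Theorem B.** *Let $M\ge2$ be an integer, and let $T\in GL_d(\mathbb Z[1/M])$ have no root of unity as an eigenvalue. Put $G=\mathbb Z[1/M]^d\rtimes_T\mathbb Z$. For every finite group $\Phi$, every finitely generated subgroup of $G\wr\Phi$ is DFH with respect to $\mathcal{VA}$.*

This includes the example of Farrell and Wu. It removes the DFHJ criterion and all of [We, §5] from the proof of Theorem A. We prove Theorem B from scratch in §§2–4, without homotopy actions, geodesic estimates, dimension theory, algebraic number theory, or any quoted covering theorem.

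The idea is that $G$ is a cocompact lattice in $V\rtimes\mathbb Z$, where $V=\mathbb R^d\times\prod_{p\mid M}\mathbb Q_p^d$. Multiplication by $1/q$, for a large prime $q$, contracts only the real factor of $V$. Multiplication by $M^e/q$, with $q\gg M^e\gg1$, contracts every factor. Since $M$ is a unit, it still maps $q\mathbb Z[1/M]^d$ onto $\mathbb Z[1/M]^d$. Only the $\mathbb Z$-direction remains, and we cut it into long pieces by a greedy choice of markers.

### Quoted results

We use three general facts about $A$-theory. All three are also used in [KUWW].

**(F1)** [UW, Theorem 7.4] A group that is DFH with respect to $\mathcal F$ satisfies $\mathrm{IC}(\mathcal F)$.

**(F2)** [UW, Proposition 11.2] Suppose that $\mathcal F\supseteq\mathcal{VC}$, that $\Gamma$ satisfies $\mathrm{IC}(\mathcal F)$, and that every member of $\mathcal F$ satisfies $\mathrm{IC}(\mathcal{VC})$. Then $\Gamma$ satisfies $\mathrm{IC}(\mathcal{VC})$.

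**(F3)** [ELPUW, Theorem 1.1] The class $\mathcal{FJ}$ contains $\mathbb Z$. It is closed under subgroups, overgroups of finite index, finite direct products, finite free products, and directed colimits with arbitrary structure maps. It also satisfies the *extension rule*: if $f:\Gamma\to Q$ is onto, and $\mathcal{FJ}$ contains $Q$, $\ker f$, and the preimage of every infinite cyclic subgroup of $Q$, then it contains $\Gamma$.

By (F3), $\mathcal{FJ}$ contains all virtually abelian and all virtually free groups, and it is closed under arbitrary free products.

## 2. Markers

Fix $M\geq 2$ and $T\in GL_d(\mathbb Z[1/M])$. Put
$$A=\mathbb Z[1/M]^d,\qquad V=\mathbb R^d\times\prod_{p\mid M}\mathbb Q_p^d,\qquad K=[0,1]^d\times\prod_{p\mid M}\mathbb Z_p^d .$$
Embed $\mathbb Q^d$ diagonally in $V$. Then $K$ is compact and $A+K=V$. The subgroup $A$ is discrete, since it meets $(-1,1)^d\times\prod\mathbb Z_p^d$ only in $0$.

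Let $X=V\rtimes_T\mathbb Z$, with product $(x,m)(y,n)=(x+T^my,m+n)$. Identify $V$ with $V\times\{0\}$. Then $G=A\rtimes_T\mathbb Z$ is a closed discrete subgroup of the locally compact group $X$, and $X=GK$. Write
$$t=(0,1),\qquad I_L=\{t^j:|j|\le L\},\qquad \nu(x,n)=n.$$
Note that $(x,n)t^j=(x,n+j)$. Subgroups act on ambient groups by left multiplication.

**Lemma 1.** *For every integer $L\ge1$ there are a neighbourhood $U$ of $0$ in $V$ and $G$-equivariant maps $\lambda_0,\dots,\lambda_d$ from $X$ to $G$-sets with cyclic stabilisers, with the following property. For each $g\in X$, some $\lambda_i$ takes at most two values on $gUI_L$.*

The maps are not required to be continuous. The lemma takes the place of the long thin covers of [BLR, KR]. The greedy rule in its proof is the one behind Krieger's marker lemma [Kr] (see also [KST]), and a related greedy construction, credited to Bartels and Sauer, is used in [KR]. We allow nearby markers to have the same colour. This makes a separate treatment of short periodic orbits unnecessary.

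*Proof.* In Steps 1–3 we construct and study a map $\lambda$ that depends on a real number $\theta$.

**Step 1: colours and names.** A *box* in $V$ is a product of $d$ open intervals with endpoints in $\theta+\mathbb Q$ and a compact open subset of $\prod\mathbb Q_p^d$. Boxes form a basis of the topology of $V$.

For $x\in V$, the group $C=G\cap x\langle t\rangle x^{-1}$ is cyclic. The closed set $G\setminus C$ misses the finite set $xI_{2L}x^{-1}$. By continuity it misses $BI_{2L}B^{-1}$ for some box $B\ni x$. So we can cover $K$ by finitely many boxes $B_1,\dots,B_m$ and choose cyclic groups $C_1,\dots,C_m\le G$ with
$$G\cap B_cI_{2L}B_c^{-1}\subseteq C_c\qquad(1\le c\le m).$$
For $\gamma,\gamma'\in G$ and $|j|\le 2L$ it follows that
$$g\in\gamma B_c\ \text{ and }\ gt^j\in\gamma'B_c\quad\Longrightarrow\quad\gamma C_c=\gamma'C_c, \tag{1}$$
because $\gamma^{-1}\gamma'=(\gamma^{-1}g)\,t^j\,(\gamma'^{-1}gt^j)^{-1}$.

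The *colour* of $g\in X$ is the least $c$ with $g\in GB_c$. If $g$ has colour $c$ and lies in $\gamma B_c$, its *name* is the element $\gamma C_c$ of the $G$-set $\bigsqcup_c G/C_c$. Names are well defined by (1) with $j=0$. Colours are $G$-invariant, and names are $G$-equivariant.

**Step 2: markers.** By recursion on the colour, declare $g$ to be a *marker* if and only if $gI_{2L}$ contains no marker of strictly smaller colour. The set of markers is $G$-invariant and has two properties.

- Every set $gI_{2L}$ contains a marker: either $g$ itself, or a marker that prevents $g$ from being one.
- If $g$ and $g'\in gI_{2L}$ are both markers, then neither has smaller colour than the other. By (1) they have the same name.

Let $\lambda(g)$ be the name of the first marker in the sequence $g,gt,\dots,gt^{4L}$. Such a marker exists by the first property, and $\lambda$ is $G$-equivariant.

By the second property, all markers in $gI_L$ have the same name. The only other value that $\lambda$ can take on $gI_L$ is $\lambda(gt^{L+1})$. Hence
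$$|\lambda(gI_L)|\le2\qquad\text{for all }g\in X. \tag{2}$$

**Step 3: local constancy.** For $g=(x,n)$, let $E(g)\subset\mathbb R$ be the $\mathbb Q$-span of $1$ and the $d$ real coordinates of $x$. Since $A$ and $T^{\pm1}$ are rational, $E(\gamma gt^j)=E(g)$ for all $\gamma\in G$ and $j\in\mathbb Z$. Call $g$ *generic* if $\theta\notin E(g)$. We claim that $\lambda$ is constant near every generic point.

A boundary point of a box has a real coordinate in $\theta+\mathbb Q$. So a generic point lies on the boundary of none of the sets $\gamma B_c$. These sets form a locally finite family, because $G$ is closed and discrete and boxes are relatively compact. Thus colour and name are constant near each generic point.

Next we show, by induction on the colour of a generic point $g$, that being a marker is a constant property near $g$. All the points $gt^j$ are generic. So if $g'$ is close to $g$ and $|j|\le2L$, then $g't^j$ has the same colour as $gt^j$. If that colour is smaller than the colour of $g$, then by induction $g't^j$ is a marker exactly when $gt^j$ is. Hence $g'$ is a marker exactly when $g$ is.

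The claim follows, since $\lambda(g)$ depends only on the names of $g,\dots,gt^{4L}$ and on which of them are markers.

**Step 4: conclusion.** Choose $\theta_0,\dots,\theta_d$ so that $1,\theta_0,\dots,\theta_d$ are linearly independent over $\mathbb Q$. Let $\lambda_i$ be the map constructed from $\theta_i$.

Let $x\in K$. The space $E(x)$ contains $1$ and has dimension at most $d+1$, so it omits some $\theta_i$. By Step 3, $\lambda_i$ is constant near each point of $xI_L$. By (2), there is an open neighbourhood $U_x$ of $0$ in $V$ such that $\lambda_i$ takes at most two values on $(x+U_x+U_x)I_L$.

Cover $K$ by finitely many sets $x+U_x$, and let $U$ be the intersection of the corresponding $U_x$. Then the conclusion holds for all $g\in K$. By equivariance it holds for all $g\in GK=X$. ∎

## 3. Dress subgroups and rescaling

The next dichotomy is of the kind usual in the Farrell–Hsiang method [BFL]. Several primes are used to avoid those in the Dress series, as in [KUWW, §3].

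**Lemma 2.** *Let $q_1,q_2,q_3$ be distinct primes not dividing $M$. There is an epimorphism $\pi:G\to F$ onto a finite group with the following property. Let $D\le F$ be a Dress subgroup, put $H=\pi^{-1}(D)$, and write $\nu(H)=k\mathbb Z$ with $k\ge1$. Then for some $q\in\{q_1,q_2,q_3\}$,*
$$q\mid k\qquad\text{or}\qquad H\cap A\subseteq qA .$$

*Proof.* Put $\bar A=A/q_1q_2q_3A$, and let $r$ be the order of the finite group $\bar A\rtimes\operatorname{Aut}(\bar A)$. Let $\pi$ be the projection onto $F=\bar A\rtimes_T\mathbb Z/r$. This group embeds in $(\bar A\rtimes\operatorname{Aut}(\bar A))\times\mathbb Z/r$, so the order of each of its elements divides $r$.

Choose $q\in\{q_1,q_2,q_3\}$ different from the two primes of a Dress series $D_1\trianglelefteq D_2\trianglelefteq D$. A Sylow $q$-subgroup of $D$ embeds in $D_2/D_1$. It is therefore cyclic, and its order divides $r$.

The image of $D$ in $\mathbb Z/r$ has index $k$, so
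$$|D|=|D\cap\bar A|\cdot r/k .$$
Suppose that $q\nmid k$. Then $r/k$ is divisible by the full power of $q$ in $r$, and we have just seen that $|D|$ is divisible by no higher power. So $D\cap\bar A$ has order prime to $q$, and its image in $A/qA$ is trivial. This means $H\cap A\subseteq qA$. ∎

From now until the end of §4, assume that no eigenvalue of $T$ is a root of unity.

**Proposition 3.** *For every finite set $S\subset G$ there is an epimorphism $\pi:G\to F$ onto a finite group with the following property. If $H$ is the preimage of a Dress subgroup of $F$, then there are $H$-equivariant maps $\mu_0,\dots,\mu_d$ from $G$ to $H$-sets with abelian stabilisers such that, for each $g\in G$, some $\mu_i$ takes at most two values on $gS$.*

*Proof.* Choose $L\geq1$ and a finite set $S_0\subset A$ with $S\subseteq S_0I_L$. Take $U$ and $\lambda_0,\dots,\lambda_d$ from Lemma 1.

For large $e$, the $p$-adic components of $M^eS_0$ are as small as we wish for all $p\mid M$. Dividing by a prime $q>M$ does not change their absolute values, and for large $q$ it makes the real components small too. So we can choose first $e$, and then three primes $q_1,q_2,q_3>\max(M,2L)$, such that
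$$(M^e/q)\,S_0\subseteq U\qquad\text{for }q\in\{q_1,q_2,q_3\}. \tag{3}$$
Take $\pi$ from Lemma 2. Given $H$, let $k$ and $q$ be as in that lemma.

**Case 1: $q\mid k$.** Let $h\in H$ act on $\mathbb Z$ by translation by $\nu(h)/k$. The stabilisers equal $H\cap A$. The map $g\mapsto\lfloor\nu(g)/k\rfloor$ is $H$-equivariant. It takes at most two values on each $gS$, because $k>2L$. Use this map for every $\mu_i$.

**Case 2: $H\cap A\subseteq qA$.** The group $H$ is generated by $H\cap A$ and one element $(a,k)$. By the assumption on eigenvalues we can put $b=(1-T^k)^{-1}a\in\mathbb Q^d\subset V$. Then $(a,k)=bt^kb^{-1}$ in $X$.

Let $\sigma$ be the automorphism $(x,n)\mapsto((M^e/q)x,n)$ of $X$. Define
$$\alpha:H\to X,\quad\alpha(h)=\sigma(b^{-1}hb),\qquad\qquad f:G\to X,\quad f(g)=\sigma(b^{-1}g).$$
The injective homomorphism $\alpha$ sends $(a,k)$ to $t^k$ and sends $H\cap A$ into $M^eA=A$. Hence $\alpha(H)\le G$. We have $f(hg)=\alpha(h)f(g)$, and by (3),
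$$f(gS)=f(g)\,\sigma(S)\subseteq f(g)\,UI_L .$$
So the maps $\mu_i=\lambda_i\circ f$ have the required property, where $H$ acts on their targets through $\alpha$. The stabilisers are cyclic. ∎

## 4. Proof of Theorem B

The remaining steps are formal. For a set $J$, let $P_N(J)$ be the set of probability measures on $J$ supported on at most $N$ points, with the $\ell^1$-metric.

Say that a group $W$ has property $(*_N)$ if, for every finite $S\subset W$ and every $\varepsilon>0$, there is a homomorphism $\pi$ from $W$ to a finite group with the following property. For every preimage $H$ of a Dress subgroup there are an $H$-set $J$ with abelian stabilisers and an $H$-equivariant map $\xi:W\to P_N(J)$ such that
$$\|\xi(g)-\xi(gs)\|_1\le\varepsilon\qquad(g\in W,\ s\in S).$$

**Step 1: $G$ has $(*_N)$ for $N=2d+2$.** We may assume that $S$ is symmetric and contains $1$. Choose an integer $n\ge8N/\varepsilon$, and apply Proposition 3 to $S^n$. Given $H$, we obtain maps $\mu_i:G\to J_i$. Put $J=\bigsqcup_i J_i$. For $g\in G$ and $y\in J_i$ define
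$$R_g(y)=\{r\in\{1,\dots,n\}: y\in\mu_i(gS^r)\text{ and }|\mu_i(gS^r)|\le2\},\qquad u_g(y)=|R_g(y)|.$$
The assignment $g\mapsto u_g$ is $H$-equivariant.

The sets $\mu_i(gS^r)$ increase with $r$. So $R_g(y)$ is an interval of integers, and $u_g$ is nonzero at no more than two points of each $J_i$. For some $i$ we have $|\mu_i(gS^n)|\le2$, and then $u_g(\mu_i(g))=n$. Thus $\|u_g\|_1\ge n$.

For $s\in S$ we have $gS^{r-1}\subseteq gsS^r\subseteq gS^{r+1}$. Hence $R_{gs}(y)$ contains all of $R_g(y)$ except possibly its two endpoints. By symmetry $|u_g(y)-u_{gs}(y)|\le2$, and so $\|u_g-u_{gs}\|_1\le4N$. Therefore $\xi(g)=u_g/\|u_g\|_1\in P_N(J)$ satisfies
$$\|\xi(g)-\xi(gs)\|_1\le\frac{2\|u_g-u_{gs}\|_1}{\|u_g\|_1}\le\frac{8N}{n}\le\varepsilon .$$

**Step 2: $W=G\wr\Phi$ has $(*_{N'})$ for $N'=|\Phi|N^{|\Phi|}$.** (Compare [We, Lemma 4.3] and [UW, §11].) Write elements of $W$ as $g=(g_\varphi)_{\varphi\in\Phi}\,\tau$, with $g_\varphi\in G$ and $\tau\in\Phi$. Given a finite set $S\subset W$, let $S'\subset G$ consist of all coordinates $s_\varphi$ of its elements. Apply $(*_N)$ to $S'$ and $\varepsilon/|\Phi|$ to get $\pi:G\to F$. We use the induced homomorphism $W\to F\wr\Phi$.

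Let $H$ be the preimage of a Dress subgroup $D\le F\wr\Phi$, and put $H_0=H\cap G^\Phi$. The coordinate projections $D_\varphi\le F$ of $D\cap F^\Phi$ are Dress groups, and $H_0\le\prod_\varphi\pi^{-1}(D_\varphi)$. Let $\xi_\varphi:G\to P_N(J_\varphi)$ be the maps belonging to the $D_\varphi$.

The $H_0$-set $J=\prod_\varphi J_\varphi$ has abelian stabilisers. The product measure
$$\eta(g)=\bigotimes_{\varphi}\xi_\varphi(g_\varphi)$$
on $J$ depends $H_0$-equivariantly on $g\in W$. Right multiplication by $s\in S$ multiplies each $g_\varphi$ on the right by an element of $S'$. Hence $\|\eta(g)-\eta(gs)\|_1\le\varepsilon$.

The induced $H$-set $H\times_{H_0}J$ also has abelian stabilisers. Since $[H:H_0]\le|\Phi|$, the average
$$\xi(g)=\frac1{[H:H_0]}\sum_{hH_0\in H/H_0}h\cdot\eta(h^{-1}g)$$
is an $H$-equivariant map $W\to P_{N'}(H\times_{H_0}J)$. It satisfies the same estimate as $\eta$.

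**Step 3: finitely generated subgroups.** Let $\Gamma\le W$ have a finite symmetric generating set $S$. Apply $(*_{N'})$ to $S$. Restrict $\pi$ to an epimorphism $\Gamma\to\pi(\Gamma)$, and restrict the maps $\xi$ to $\Gamma$.

The set $P_{N'}(J)$ is a simplicial complex of dimension less than $N'$, with vertex set $J$. The stabiliser of a point permutes its finite support, and vertex stabilisers are abelian. So all isotropy groups are virtually abelian. This proves Theorem B. ∎

If one wants each simplex to be fixed pointwise by its stabiliser, one can subdivide barycentrically. The coordinate of $\xi$ at the barycentre of a simplex $\Delta\subseteq J$ is then $|\Delta|\max(0,\min_\Delta\xi-\max_{J\setminus\Delta}\xi)$, with $\max_\emptyset\xi=0$. At most $N'$ of these coordinates are nonzero, so distances grow by a factor of at most $4N'^2$. This factor is independent of $\varepsilon$.

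## 5. Proof of Theorem A

The reduction follows Farrell–Linnell [FL] and Wegner [We, §3]. We give it in full.

**Lemma 4.** *If $C$ is a cyclic group, then the restricted wreath product $C\wr\mathbb Z$ belongs to $\mathcal{FJ}$.*

*Proof.* Let $B=C^{n+1}$, with standard generators $a_0,\dots,a_n$. The group $C\wr\mathbb Z$ is the directed colimit of the HNN extensions
$$\Gamma_n=\langle B,t\mid ta_it^{-1}=a_{i+1},\ 0\le i<n\rangle .$$
Let $f:\Gamma_n\to B\rtimes\mathbb Z/(n+1)$ be the identity on $B$ and send $t$ to the cyclic shift. It maps each vertex or edge stabiliser of the Bass–Serre tree isomorphically onto a direct summand of $B$. Thus $\ker f$ acts freely on the tree and is free. The target of $f$ is virtually abelian.

By the extension rule, it suffices to show that $P=f^{-1}(E)$ belongs to $\mathcal{FJ}$ whenever $E$ is infinite cyclic. In that case $C=\mathbb Z$. After passing to a subgroup of finite index, we may assume $E\le B$.

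A direct summand of $B$ either contains $E$ or meets it trivially. So each stabiliser in $P$ is either trivial or mapped isomorphically onto $E$. For vertex stabilisers the second alternative holds.

Delete the open edges whose stabiliser in $P$ is trivial, and let $Y$ be a component of what remains. All vertices of $Y$ have the same stabiliser $Z_Y$. This group is normal in the setwise stabiliser $P_Y$ and maps isomorphically onto $E$. Hence $P_Y=Z_Y\times(P_Y\cap\ker f)$, which belongs to $\mathcal{FJ}$.

Collapsing each $Y$ to a point gives a $P$-tree with trivial edge stabilisers. So $P$ is a free product of a free group and groups of the form $P_Y$, and $P\in\mathcal{FJ}$. ∎

**Lemma 5.** *For every module $B$ over $\Lambda=\mathbb Z[t^{\pm1}]$, the group $B\rtimes_t\mathbb Z$ belongs to $\mathcal{FJ}$.*

*Proof.* Suppose the statement holds for a submodule $B'$ and for $B/B'$. The map $B\rtimes\mathbb Z\to(B/B')\rtimes\mathbb Z$ has abelian kernel. The preimage of an infinite cyclic group $\langle(x,k)\rangle$ is abelian if $k=0$. Otherwise it is isomorphic to $B'\rtimes k\mathbb Z\le B'\rtimes\mathbb Z$. By the extension rule, the statement holds for $B$.

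By closure under directed colimits, we may assume that $B$ is finitely generated. Since $\Lambda$ is Noetherian, $B$ then has a finite filtration with quotients $\Lambda/\mathfrak p$, where $\mathfrak p$ is prime. So we may assume $B=\Lambda/\mathfrak p$. This domain is $C[w^{\pm1}]$, where $w$ is the image of $t$ and $C$ is $\mathbb Z$ or a finite prime field.

If $w$ is transcendental over $C$, then $B\rtimes\mathbb Z=C\wr\mathbb Z$, and Lemma 4 applies. If $w$ is a root of unity, then $B\rtimes\mathbb Z$ is virtually abelian.

In the remaining case $C=\mathbb Z$, and $w$ is a nonzero algebraic number that is not a root of unity. Let $T$ be the matrix of multiplication by $w$ in the basis $1,w,\dots,w^{d-1}$ of $\mathbb Q(w)$. Its eigenvalues are the conjugates of $w$, so none is a root of unity. Let $M\ge2$ be a common denominator of the entries of $T$ and $T^{-1}$. Then $B\rtimes\mathbb Z=G_w$ is a two-generator subgroup of $\mathbb Z[1/M]^d\rtimes_T\mathbb Z$.

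Let $\Phi$ be finite. By Theorem B, $G_w\wr\Phi$ is DFH with respect to $\mathcal{VA}$. It satisfies $\mathrm{IC}(\mathcal{VA})$ by (F1), and therefore $\mathrm{IC}(\mathcal{VC})$ by (F2). Thus $G_w\in\mathcal{FJ}$. ∎

*Proof of Theorem A.* Since $\mathcal{FJ}$ is closed under overgroups of finite index, it suffices to treat a solvable group $\Gamma\neq1$. We use induction on the derived length. Let $B$ be the last nontrivial term of the derived series. Then $B$ is abelian, and $\Gamma/B\in\mathcal{FJ}$ by induction. The preimage of an infinite cyclic subgroup of $\Gamma/B$ has the form $B\rtimes\mathbb Z$, so it belongs to $\mathcal{FJ}$ by Lemma 5. The extension rule gives $\Gamma\in\mathcal{FJ}$. ∎

$A$-theory entered only through (F1)–(F3). The proof therefore applies unchanged to any version of the Farrell–Jones conjecture for which these three facts hold.
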